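# Exactly Dirac Radiative Neutrino Masses with Modular Symmetry: Two Sum Rules and Leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supersymmetric model of one-loop Dirac neutrino masses with one modulus and no flavons. An unbroken $\mathbb Z_{12}$ subgroup of the modular symmetry forbids Majorana masses to all orders, supplies matter parity and stabilizes a dark sector. Seven real parameters describe all lepton masses and mixings. We solve the model analytically and obtain two sum rules. They require the normal hierarchy with a massless neutrino, $\sin^2\theta_{23}=0.530\pm0.002$, and $\delta_{CP}=217^\circ\pm1^\circ$ or its CP conjugate. These values agree with the global fits of December 2026. Freeze-in Dirac leptogenesis gives a baryon asymmetry proportional to the Jarlskog invariant, with the observed sign for $\delta_{CP}=217^\circ$.

## I. Introduction

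Neutrino masses, dark matter (DM) and the baryon asymmetry all call for new physics. Scotogenic models connect the first two by placing DM in the loop that generates neutrino mass [1], and they have Dirac versions [2]. Dirac neutrinos also permit leptogenesis with conserved $B-L$ [3]. Modular symmetry can make such models predictive, because it turns Yukawa couplings into known functions of a modulus $\tau$ [4].

Dasgupta, Nomura, Okada, Popov and Tanimoto combined these ideas in a modular $A_4$ model [5]. Their fit uses more than twenty real parameters and leaves $\delta_{CP}$ unrestricted. As explained in Sec. II, no unbroken symmetry of that model forbids Majorana masses. The recent radiative Dirac model with modular $S_3$ and a Peccei–Quinn symmetry [6] has more than a dozen parameters, and its authors find no significant correlation among the mixing angles and $\delta_{CP}$.

Tree-level modular Dirac models have been fitted numerically with eight parameters [7,8], and studied with seven when CP is imposed [7]. Leptogenesis in a modular Dirac seesaw was studied in Ref. [9]. For Majorana neutrinos a six-parameter model exists [10].

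In this paper we give a radiative Dirac model with seven flavor parameters. This equals the smallest count we know for tree-level modular Dirac models. To our knowledge it is the first modular radiative Dirac model that predicts $\theta_{23}$ and $\delta_{CP}$. The predictions follow from two sum rules, whose solution is unique up to CP.

Several ingredients are borrowed. Fractional modular weights are known to yield generalized matter parities [11]. Residual cyclic symmetries have been used to protect Dirac neutrinos and DM together [12]. Dirac masses from couplings to $H_d^\dagger$ appear in Ref. [13]. Purely flavored leptogenesis [14] and freeze-in Dirac leptogenesis [15] are also known. The model and its solution are new.

Section II defines the model and Sec. III computes the baryon asymmetry. Section IV derives the neutrino masses and the sum rules, which Sec. V solves and compares with data. Section VI discusses DM and the limits of the analysis, and Sec. VII concludes.

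## II. Model

We write $a\cdot b=a^Tb$, $\langle a|b\rangle=a^\dagger b$ and $\hat a=a/|a|$. From the Jacobi theta constants we form

$$x=(\theta_2^2,\ \theta_4^2,\ i\theta_3^2),\qquad X_i=x_i^2,\qquad X_1+X_2+X_3=0. \tag{1}$$

The modular generators act as

$$x(\tau+1)=i\,(x_1,-x_3,x_2),\qquad x(-1/\tau)=-i\tau\,(x_2,x_1,x_3).$$

Thus $x$ has weight one and transforms as $\zeta\otimes R$. Here $\zeta$ is the character with $\zeta(S)=\zeta(T)=i$, and $R$ is the real representation by rotations of a cube. We set $\mathbf 1_n=\zeta^n$ and $\mathbf 3_n=\zeta^n\otimes R$, with $n$ taken mod 4. These are representations of $S_4'=SL(2,\mathbb Z_4)$.

The level-4 forms of weight $k$ are the polynomials of degree $k$ in $x$ modulo $x\cdot x=0$, a space of dimension $2k+1$ [16]. They therefore transform as $\zeta^k$ times spin $k$. In octahedral notation $T_1=R$, $T_2=\zeta^2R$ and $A_2=\zeta^2$. Spins 2, 3 and 5 decompose as $E+T_2$, $A_2+T_1+T_2$ and $E+2T_1+T_2$. Hence there is no singlet of weight 2, and each of the following forms is unique:

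$$\begin{aligned}
K&=(x_2x_3,\ x_3x_1,\ x_1x_2) &&\text{weight 2},\ \mathbf 3_0,\\
C&=(x_1^3,\ x_2^3,\ x_3^3) &&\text{weight 3},\ \mathbf 3_3,\\
G&=K\times C &&\text{weight 5},\ \mathbf 3_3.
\end{aligned} \tag{2}$$

Explicitly, $G_1=x_1^3(X_2-X_3)$, and cyclically. Equation (1) implies

$$K\cdot C=K\cdot G=C\cdot G=0. \tag{3}$$

Spins 9 and 13 each contain $A_1$ and $A_2$ once. This gives unique singlets $Y_9=(x_1x_2x_3)^3$ in $\mathbf 1_3$ and $Y_{13}$ in $\mathbf 1_1$.

The symmetry of the model is the sixfold cover of $SL(2,\mathbb Z)$. Its elements are pairs $(\gamma,\phi)$ with $\phi(\tau)^6=c\tau+d$. A superfield transforms as $\Phi\to\phi^{-6k}\rho(\gamma)\Phi$, with the assignments of Table I.

| Superfield | $SU(2)_L,\ U(1)_Y$ | $\rho$ | $k$ | $q_4$ | $q_3$ |
|---|---|---|---|---|---|
| $L$ | $\mathbf 2,\ -\frac12$ | $\mathbf 3_0$ | $\frac12$ | $1$ | $0$ |
| $e^c,\mu^c,\tau^c$ | $\mathbf 1,\ 1$ | $\mathbf 1_1,\mathbf 1_1,\mathbf 1_0$ | $\frac92,\frac52,\frac32$ | $-1$ | $0$ |
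| $\nu^c$ | $\mathbf 1,\ 0$ | $\mathbf 3_1$ | $-\frac32$ | $-1$ | $0$ |
| $H_u,H_d$ | $\mathbf 2,\ \pm\frac12$ | $\mathbf 1_0$ | $0$ | $0$ | $0$ |
| $N_1,N_2$ | $\mathbf 1,\ 0$ | $\mathbf 1_1$ | $-\frac16,-\frac{13}6$ | $-1$ | $1$ |
| $N_1^c,N_2^c$ | $\mathbf 1,\ 0$ | $\mathbf 1_3$ | $\frac16,\frac{13}6$ | $1$ | $-1$ |
| $\eta,\eta'$ | $\mathbf 2,\ \pm\frac12$ | $\mathbf 1_0$ | $\pm\frac{14}3$ | $0$ | $\mp1$ |
| $\chi,\chi'$ | $\mathbf 1,\ 0$ | $\mathbf 1_1,\mathbf 1_3$ | $\pm\frac{13}3$ | $0$ | $\pm1$ |

*Table I. Field content. The charges $q_4$ and $q_3$ follow from $\rho$ and $k$.*

Quarks are in $\mathbf 1_0$, with $k=1/2$ for $Q$ and $k=23/2$ for $u^c,d^c$. Their Yukawa couplings are combinations of $E_4^3$ and $E_6^2$, which can reproduce any quark mass matrices. We do not discuss them further.

The element $Z=(-1,e^{i\pi/6})$ has order 12 and fixes every $\tau$. It multiplies a superfield by

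$$e^{-i\pi k}(-1)^n=(-i)^{q_4}\,e^{2\pi iq_3/3}. \tag{4}$$

Every modular-invariant operator therefore conserves $q_4$ mod 4 and $q_3$ mod 3, even if its coefficient is not holomorphic. The charge $q_4$ equals $3(B-L)$ mod 4 and $q_3$ is vectorlike, so $Z$ has no gauge anomaly. The Higgs vacuum expectation values preserve it.

The bilinears $\nu\nu$ and $\nu^c\nu^c$ are odd under $Z$, and no other neutral fermion has the charges of $\nu$ or $\nu^c$. **The neutrinos are therefore Dirac particles to all orders**, including after supersymmetry breaking.

Integer weights cannot achieve this. The stabilizer of a generic $\tau$ in $SL(2,\mathbb Z)$ is $\{\pm1\}$, which acts by signs and allows every Majorana mass. In Ref. [5], moreover, the terms $NN$, $\chi\chi$ and $\bar\nu N\chi$ force any non-$R$ phase symmetry to act on $\bar\nu$ as a sign. Majorana masses are absent from that superpotential, but no such symmetry forbids them radiatively.

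Apart from the quark Yukawa terms, the most general renormalizable superpotential is

$$\begin{aligned}
\mathcal W={}&\mu H_uH_d+\left(y_e\,G\!\cdot\!L\,e^c+y_\mu\,C\!\cdot\!L\,\mu^c+y_\tau\,K\!\cdot\!L\,\tau^c\right)H_d\\
&+\left(h_1\,G\!\cdot\!L\,N_1+h_2\,C\!\cdot\!L\,N_2\right)\eta+\left(f_1\,C\!\cdot\!\nu^c\,N_1^c+f_2\,G\!\cdot\!\nu^c\,N_2^c\right)\chi\\
&+M_1N_1N_1^c+M_2N_2N_2^c+\lambda Y_9\,\eta\chi H_d+\mu_\eta\eta\eta'+\mu_\chi\chi\chi'+\kappa Y_{13}\chi^3 .
\end{aligned} \tag{5}$$

Gauge invariance and $Z$ allow only five further terms: $L\nu^cH_u$, $N_1N_2^c$, $N_2N_1^c$, $\eta'\chi'H_u$ and $\chi'^3$. They would need coefficients of weight $-1$, $2$, $-2$, $-9$ and $-13$, and no such forms exist in the required representations. In particular, there is no tree-level neutrino mass.

We impose generalized CP [17]. Each triplet in Eq. (2) obeys $V(-\tau^*)=\pm\,\mathrm{diag}(1,1,-1)V(\tau)^*$, so all constants in Eq. (5) can be chosen real.

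As usual, we take the minimal Kähler potential and treat $\tau$ as free. We assume that the soft terms are modular invariant and add no flavor structure or CP phase, and that only $H_{u,d}$ acquire expectation values. After canonical normalization we absorb positive factors into the constants, so that $K,C,G$ become $\hat K,\hat C,\hat G$. The phases of $Y_9$ and $Y_{13}$ are removed by field redefinitions.

### A. Boson sector

The light neutral scalars with $q_3=-1$ are $\varphi=(\eta^0,\chi^*,\eta'^{0*},\chi')$. Their mass-squared matrix is real and symmetric. We write $\varphi_a=\sum_AO_{aA}H_A$, where $O$ is orthogonal and $H_A$ has mass $m_{H_A}$.

Up to sign conventions, the $\eta^0\chi$ entry is

$$\Delta=\lambda(\mu v_u+A_\lambda v_d), \tag{6}$$

where $v_{u,d}=\langle H^0_{u,d}\rangle$. The two terms come from $|\partial\mathcal W/\partial H_d|^2$ and from the soft trilinear coupling.

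### B. Charged-lepton masses

The mass matrix has the columns

$$m_\ell=v_d\,(y_e\hat G,\ y_\mu\hat C,\ y_\tau\hat K),$$

and we take $|y_e|\ll|y_\mu|\ll|y_\tau|$. In the hierarchical limit, the eigenvectors of $m_\ell m_\ell^\dagger$ follow from Gram–Schmidt orthogonalization and Eq. (3):

$$\mathbf e_\tau=\hat K,\qquad \mathbf e_\mu\propto\hat C-\hat K\langle\hat K|\hat C\rangle,\qquad \mathbf e_e=\hat G^*. \tag{7}$$

A finite $m_\mu/m_\tau$ rotates $\mathbf e_\tau$ toward $\hat C$ by an angle $\epsilon$ and leaves $\mathbf e_e$ unchanged. Diagonalizing the $2\times2$ block gives

$$\tan\epsilon\,\tan(\phi_0-\epsilon)=m_\mu^2/m_\tau^2,\qquad \cos\phi_0=|\langle\hat K|\hat C\rangle|. \tag{8}$$

We use Eq. (7) below and restore this rotation in Sec. V. Terms of order $m_e^2/m_\mu^2\simeq2\times10^{-5}$ are neglected.

## III. Leptogenesis

Let $M_1<M_2$, and let $\Psi$ denote the members of the lighter heavy multiplet with lepton number $+1$. They decay to $L\eta$ with width $\Gamma_L=h_1^2M_1/8\pi$, and to the antiparticles of $\nu^c\chi$ with width $\Gamma_R=f_1^2M_1/16\pi$.

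Supersymmetry gives all members the same CP asymmetry, so we compute it for the scalar $\tilde N_1^c$. Write the coupling vectors as

$$\mathbf h_1=h_1\hat G,\qquad \mathbf h_2=h_2\hat C,\qquad \mathbf f_1=f_1\hat C,\qquad \mathbf f_2=f_2\hat G.$$

The tree amplitude for $\tilde N_i^c\to\tilde L_\alpha\tilde\eta$ is $M_ih_{\alpha i}^*$. The absorptive part of the $\tilde N_1^c$–$\tilde N_2^c$ self-energy is

$$\left[2M_1M_2\langle\mathbf h_1|\mathbf h_2\rangle+M_1^2\langle\mathbf f_2|\mathbf f_1\rangle\right]/16\pi.$$

The quartic term $|\partial\mathcal W/\partial N_2|^2$ also contributes. In the part of the interference that contains only $h$ couplings, it replaces $M_2^2$ by $M_1^2$ in the numerator, as in Ref. [18]. The result is

$$\varepsilon_\alpha\equiv\frac{\Gamma(\Psi\to L_\alpha\eta)-\Gamma(\bar\Psi\to\bar L_\alpha\bar\eta)}{2\Gamma_L}
=\frac{\mathrm{Im}\!\left[h_{\alpha1}^*h_{\alpha2}\left(2M_1^2\langle\mathbf h_2|\mathbf h_1\rangle+M_1M_2\langle\mathbf f_1|\mathbf f_2\rangle\right)\right]}{8\pi h_1^2\,(M_2^2-M_1^2)}. \tag{9}$$

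Both inner products are real multiples of $\langle\hat C|\hat G\rangle$, so $\sum_\alpha\varepsilon_\alpha=0$. Since $\langle\mathbf e_e|\hat C\rangle=0$, also $\varepsilon_e=0$. We work where the $f_1f_2$ term is negligible, and obtain

$$\varepsilon_\mu=-\varepsilon_\tau=\frac{\xi I}{4\pi},\qquad \xi=\frac{h_2^2M_1^2}{M_2^2-M_1^2},\qquad I=\mathrm{Im}\left[\langle\hat C|\hat K\rangle\langle\hat K|\hat G\rangle\langle\hat G|\hat C\rangle\right]. \tag{10}$$

Suppose that reheating at $T_R<M_1$ populates neither $N_i$, $N_i^c$ nor $\nu^c$. Take $\Gamma_R\gg\Gamma_L$, and $T_R\lesssim10^9$ GeV so that the muon and tau Yukawa interactions are in equilibrium. Inverse decays then produce $\Psi$ and $\bar\Psi$, which pass their lepton number to the $\nu^c$ sector. For instantaneous reheating, their cumulative yield is

$$Y_\Psi=\frac{90}{\pi^4g_*}\,\frac{\Gamma_L}{H(M_1)}\int_{M_1/T_R}^\infty z^3K_1(z)\,dz, \tag{11}$$

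where $H$ is the Hubble rate and $K_1$ is the Bessel function.

Let $\Delta_\alpha$ be the yield of $L_\alpha-B/3$ in the Standard Model fields and their superpartners, and let $p_\alpha=|\langle\mathbf e_\alpha|\hat G\rangle|^2$. The standard Boltzmann source is proportional to $\varepsilon_\alpha(n_\Psi/n_\Psi^{\rm eq}-1)$ [19]. For $n_\Psi\ll n_\Psi^{\rm eq}$ the equations become

$$\frac{d\Delta_\alpha}{dY_\Psi}=-\varepsilon_\alpha-p_\alpha\,\frac{\mu_{L_\alpha}+\mu_\eta}{T}. \tag{12}$$

At first order, $\Delta_\alpha=-\varepsilon_\alpha Y_\Psi$. All flavor-summed charges vanish at this order, so the Higgs, quark, gaugino and $\eta$ chemical potentials vanish too. Each nonzero $\Delta_\alpha$ is shared by three chiral superfields, which gives $\mu_{L_\alpha}/T=\Delta_\alpha/Y_0$ with $Y_0=135/(4\pi^2g_*)$.

Inserting this into Eq. (12) and summing over flavors gives

$$\sum_\alpha\Delta_\alpha=\frac{Y_\Psi^2}{2Y_0}\sum_\alpha p_\alpha\varepsilon_\alpha.$$

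Sphalerons [20] then produce

$$Y_B=\frac{28}{79}\,(p_\tau-p_\mu)\,I\,\frac{\xi\,Y_\Psi^2}{8\pi Y_0}. \tag{13}$$

The relative corrections are of order $\Gamma_L/\Gamma_R$ and $Y_\Psi/Y_{\nu^c}^{\rm eq}$, where $Y_{\nu^c}^{\rm eq}\simeq4\times10^{-3}$. The factor $(p_\tau-p_\mu)I$ depends only on $\tau$, which oscillation data will fix.

## IV. Neutrino masses

### A. Heavy neutral masses

The pairs $(N_i,N_i^c)$ form two Dirac fermions of masses $M_i$. Their $Z$ charges forbid Majorana masses and any mixing with the light fermions. Their mass matrix is diagonal because $N_1N_2^c$ and $N_2N_1^c$ are absent from Eq. (5).

### B. Neutrino mass generation

The loop containing the fermions $N_i,N_i^c$ and the scalars $H_A$ gives, up to an overall phase,

$$m_\nu=w_1\,\hat G\hat C^T+w_2\,\hat C\hat G^T, \tag{14}$$

$$w_i=\frac{h_if_iM_i}{16\pi^2}\sum_AO_{1A}O_{2A}\,\frac{m_{H_A}^2\ln(M_i^2/m_{H_A}^2)}{M_i^2-m_{H_A}^2}
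\simeq\frac{h_if_i\,\Delta}{16\pi^2M_i}\ln\frac{M_i^2}{\bar m^2}. \tag{15}$$

The divergence cancels because $\sum_AO_{1A}O_{2A}=0$. The last form holds for $M_i\gg m_{H_A}\sim\bar m$. A soft $\tilde N_i\tilde N_i^c$ term adds a graph with the same flavor structure, which only changes the real numbers $w_i$.

The ten lepton masses and mixing parameters thus depend on seven real quantities:

$$y_e,\quad y_\mu,\quad y_\tau,\quad w_1,\quad w_2,\quad \mathrm{Re}\,\tau,\quad \mathrm{Im}\,\tau.$$

Direct multiplication shows that

$$m_\nu m_\nu^\dagger=\mathcal M^2,\qquad \mathcal M=w_1\hat G\hat G^\dagger+w_2\hat C\hat C^\dagger. \tag{16}$$

By Eq. (3), $\hat K^*$ is a null vector of the Hermitian matrix $\mathcal M$. For the normal hierarchy (NH), the eigenvalues can be taken as $0$, $\sigma m_2$ and $m_3$, where $\sigma=\mathrm{sign}(w_1w_2)$. Call the eigenvectors $\mathbf v_1=\hat K^*$, $\mathbf v_2$ and $\mathbf v_3$. The mixing matrix is $U_{\alpha i}=\langle\mathbf v_i|\mathbf e_\alpha\rangle$. Define

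$$a^2=1-|U_{e1}|^2,\qquad m_\beta^2=\sum_im_i^2|U_{ei}|^2,\qquad \mathcal M_e=m_3|U_{e3}|^2+\sigma m_2|U_{e2}|^2,\qquad b=\frac{|\mathcal M_e|}{a\,m_\beta}.$$

Because $\hat C$ is orthogonal to $\mathbf e_e$, we have $\mathcal M\mathbf e_e=w_1\hat G\langle\hat G|\mathbf e_e\rangle$. Its length is $m_\beta$, and its component along $\mathbf e_e$ is $\mathcal M_e$. Together with the trace of $\mathcal M$, this gives

$$\hat G\propto\mathcal M\mathbf e_e,\qquad |\hat G\cdot\hat G|=ab,\qquad w_1=\frac{m_\beta^2}{\mathcal M_e},\qquad w_2=m_3+\sigma m_2-w_1. \tag{17}$$

Equation (7) gives $|U_{e1}|=|\langle\hat K|\hat G\rangle|=|\langle\mathbf e_\tau|\hat G\rangle|$. Substituting $\hat G\propto\mathcal M\mathbf e_e$ yields the **first sum rule**,

$$\boxed{\ \left|\sigma m_2U_{e2}U_{\tau2}^*+m_3U_{e3}U_{\tau3}^*\right|=m_\beta\,|U_{e1}|\ } \tag{18}$$

For the second rule, let $t=1-|\langle\hat K|\hat C\rangle|^2$. The projection of $\mathbf v_1$ on the $\mu$–$\tau$ plane has length $a$ and is orthogonal to $\hat C$. Hence $|U_{\tau1}|^2=a^2t$. In the same way, the projection of $\mathbf e_e$ on the plane of $\hat C$ and $\hat G$ shows that $b^2=1-|\langle\hat C|\hat G\rangle|^2$.

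We also have $U_{\tau1}=\hat K\cdot\hat K$, $G\cdot G=(K\cdot K)(C\cdot C)$ and $|G|^2=t|K|^2|C|^2$. With Eq. (17), these imply

$$r\equiv|\hat K\cdot\hat K|^2=a^2t,\qquad s\equiv|\hat C\cdot\hat C|=b\sqrt t. \tag{19}$$

The three quantities $r,s,t$ depend on only two real variables, so they obey a relation. To find it, note from Eq. (1) that $l_i=|X_i|$ are the sides of a triangle. Scale its perimeter to 2 and set

$$P_2=|K|^2=\sum_{i<j}l_il_j,\qquad P_3=|C|^2=\sum_il_i^3,\qquad \Pi=l_1l_2l_3.$$

Then $1\le P_2\le4/3$. Newton's identity gives $3\Pi=P_3+6P_2-8$, and Heron's formula gives the squared area $\mathcal A^2=P_2-1-\Pi$. For $i\ne j$ one has $2\,\mathrm{Re}(X_i^2X_j^{*2})=2l_i^2l_j^2-16\mathcal A^2$. Therefore

$$\begin{aligned}
|C\cdot C|&=3\Pi=P_3+6P_2-8,\\
|K\cdot K|^2&=\tfrac14\Big|\sum_iX_i^2\Big|^2=(2-P_2)^2-12\mathcal A^2=P_2^2+8P_2+4P_3-16,\\
|\langle K|C\rangle|^2&=\Pi\,\Big|\sum_iX_i^2/l_i\Big|^2=4\Pi-32\mathcal A^2=40P_2+12P_3-64.
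\end{aligned} \tag{20}$$

The first two lines determine $P_2$ and $P_3$ from $r$ and $s$:

$$(1-r)P_2^2+8P_2-16+\frac{8(4-3P_2)}{1-s}=0,\qquad P_3=\frac{8-6P_2}{1-s}. \tag{21}$$

For $0\le r,s<1$, the quadratic decreases on $[1,4/3]$ and changes sign there, so it has exactly one root in that interval. Use this root to define

$$F(r,s)=\frac{40P_2+12P_3-64}{P_2P_3}.$$

The third line of Eq. (20) is then the **second sum rule**,

$$\boxed{\ 1-t=F\big(a^2t,\ b\sqrt t\big),\qquad t=\frac{|U_{\tau1}|^2}{1-|U_{e1}|^2}\ } \tag{22}$$

Neither rule involves the loop function or the dark-sector masses.

## V. Neutrino analysis and discussion

No numerical scan is needed, because the sum rules can be solved directly. We use the NH values of the global fit [21], which includes the second JUNO data release:

$$s_{12}^2=0.3047,\quad s_{13}^2=0.02218,\quad \Delta m^2_{21}=7.465\times10^{-5}\ {\rm eV}^2,\quad \Delta m^2_{31}=2.509\times10^{-3}\ {\rm eV}^2. \tag{23}$$

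We first show that $F$ increases in both arguments, so that Eq. (22) has at most one root $t$. Differentiation gives

$$P_2^2P_3^2\,dF=(64-12P_3)P_3\,dP_2+(64-40P_2)P_2\,dP_3.$$

Equation (21) implies $4-2P_2-P_2^2/4\le P_3\le2$. There are two cases.

- Raising $r$ at fixed $s$ lowers $P_2$, with $dP_3\ge6|dP_2|$. Since $(64-12P_3)P_3\le80$ and $6(64-40P_2)P_2>85$, $F$ increases.
- Raising $s$ at fixed $r$ raises $P_2$, with $|dP_3|\le(2+P_2/2)\,dP_2$. On the $P_2$ intervals $[1,1.2]$, $[1.2,1.25]$ and $[1.25,4/3]$, the quantity $(64-12P_3)P_3$ exceeds $60.9$, $56.2$ and $47.4$. On the same intervals, $(2+P_2/2)(64-40P_2)P_2$ is at most $60$, $50$ and $46$. Again $F$ increases.

Next we exclude the other discrete options throughout the $3\sigma$ ranges of Ref. [21].

For NH with $\sigma=-1$, the data give $a^2\le0.34$ and $b\le0.38$. Hence $1-t\le F(0.34,0.38)<0.15$. However, the triangle inequality for angles between complex rays gives $\phi_0\le\arcsin a+\arcsin b<59^\circ$. This means $1-t=\cos^2\phi_0>0.26$, a contradiction.

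For the inverted hierarchy, the derivation of Eq. (18) and unitarity give

$$\left|(\sigma m_2-m_1)U_{e2}U_{\tau2}^*-m_1U_{e3}U_{\tau3}^*\right|=m_\beta|U_{e3}|.$$

If $\sigma=+1$, the left side is below $0.82\,m_2|U_{e3}|$, whereas $m_\beta>0.97\,m_2$. If $\sigma=-1$, the left side exceeds $0.39\,m_1$, whereas the right side is below $0.16\,m_2$. The inverted hierarchy is thus excluded.

This leaves NH with $\sigma=+1$. Equation (23) gives $a^2=0.32012$ and $b^2=0.54466$. Then $F=0.2858$ at $t=0.69$ and $F=0.3025$ at $t=0.70$, so the root lies between these values:

$$t=0.6991,\qquad P_2=1.25826,\qquad P_3=1.17625. \tag{24}$$

The corresponding sides, $0.3675$, $0.7270$ and $0.9055$, do form a triangle. They fix $\theta_2^4/\theta_3^4=-X_1/X_3$ up to permutations and complex conjugation. They therefore fix $\tau$ up to modular transformations and CP:

$$\theta_2^4/\theta_3^4=0.2600\mp0.3117\,i,\qquad \tau=\mp0.340+1.133\,i. \tag{25}$$

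Equation (17) gives $w_1=21.1$ meV and $w_2=37.6$ meV.

As a check, insert Eq. (25) directly into Eq. (2). One finds

$$|\langle\hat K|\hat C\rangle|^2=0.3009,\qquad |\langle\hat K|\hat G\rangle|^2=0.6799,\qquad |\langle\hat C|\hat G\rangle|^2=0.4554,\qquad I=\pm0.124.$$

The first three numbers equal $1-t$, $1-a^2$ and $1-b^2$, as required.

In the standard parametrization, Eq. (18) and $|U_{\tau1}|^2=a^2t$ are both linear in $\cos\delta_{CP}$. With $D=m_3-m_2s_{12}^2$, they give

$$s_{23}^2=\frac1{\mathcal M_e}\left[Ds_{13}^2+\frac{m_2Da^2t-c_{12}^2m_\beta^2}{m_3-m_2}\right]=0.532, \tag{26}$$

$$\cos\delta_{CP}=\frac{D^2s_{13}^2c_{23}^2+m_2^2s_{12}^2c_{12}^2s_{23}^2-c_{12}^2m_\beta^2}{2m_2D\,s_{12}c_{12}s_{13}s_{23}c_{23}}=-0.797. \tag{27}$$

Equation (8) gives $\epsilon=0.0023$, and $\hat C\propto(0,U_{\tau1},-U_{\mu1})$ in the flavor basis. This rotation lowers $s_{23}^2$ by $0.002$ and moves $\delta_{CP}$ by less than $0.1^\circ$. It does not affect Eq. (25).

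Raising each input by $1\sigma$ shifts $(s_{23}^2,\delta_{CP})$ on the branch $\delta_{CP}>180^\circ$ as follows:

- $s_{12}^2$ gives $(-0.0006,\ +1.0^\circ)$;
- $s_{13}^2$ gives $(-0.0017,\ -0.1^\circ)$;
- $\Delta m_{21}^2/\Delta m_{31}^2$ gives $(-0.0007,\ +0.2^\circ)$.

Table II adds these shifts in quadrature.

| Observable | Model | Fit [21] ($1\sigma$ range) | Fit [22] ($1\sigma$ range) |
|---|---|---|---|
| Hierarchy | NH | NH favored at $3.9\sigma$ | NH favored at $3.8\sigma$ |
| $\sin^2\theta_{23}$ | $0.530\pm0.002$ | $0.491$ ($0.470$–$0.538$) | $0.546$ ($0.522$–$0.563$) |
| $\delta_{CP}$ | $217^\circ\pm1^\circ$ | $213^\circ$ ($189^\circ$–$242^\circ$) | $194^\circ$ ($174^\circ$–$216^\circ$) |
| $m_1$ | $0$ | | |
| $\sum m_i$ | $58.7$ meV | | |
| $m_\beta$ | $8.8$ meV | | |

*Table II. Predictions at $\tau=-0.340+1.133i$, compared with one-dimensional fit ranges. The CP-conjugate vacuum has $\delta_{CP}=143^\circ$.*

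Both $\theta_{23}$ and $\delta_{CP}$ lie inside the $1\sigma$ ranges of Ref. [21]. For Ref. [22], $\theta_{23}$ is inside and $\delta_{CP}$ is at the edge.

We can now evaluate the baryon asymmetry. Choose phases with $U_{e2},U_{e3}>0$. Then

$$\hat G=\frac{m_3U_{e3}\mathbf v_3+m_2U_{e2}\mathbf v_2}{m_\beta},\qquad \hat C=\frac{U_{e2}\mathbf v_3-U_{e3}\mathbf v_2}{a}.$$

In terms of the Jarlskog invariant $J=\mathrm{Im}(U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*)$, we obtain

$$I=-\frac{(m_3-m_2)\,\mathcal M_e}{a^2m_\beta^2}\,J=-6.13\,J,\qquad p_\tau-p_\mu=1-2a^2+a^2b^2=0.534. \tag{28}$$

For $g_*\simeq250$, Eq. (13) becomes

$$Y_B\simeq-3.4\,J\,\xi\,Y_\Psi^2. \tag{29}$$

Since $\xi>0$, **a baryon excess requires $\sin\delta_{CP}<0$** in this thermal history. This selects $\delta_{CP}=217^\circ$, for which $J=-0.0202$.

As a benchmark, take

$$M_1=10^9\ {\rm GeV},\quad M_2=3M_1,\quad T_R=M_1/9,\quad h_1=5.3\times10^{-4},\quad h_2=0.10,$$

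with $\lambda=0.1$, $\mu=\bar m=3$ TeV, $\tan\beta=10$ and negligible $A_\lambda$. Equation (15) reproduces $w_{1,2}$ for $f_1=4.8\times10^{-3}$ and $f_2=1.2\times10^{-4}$. The integral in Eq. (11) is $0.052$, so $Y_\Psi\simeq1.0\times10^{-3}$. Equation (29) then gives $Y_B\simeq8.5\times10^{-11}$, compared with the observed $8.7\times10^{-11}$.

At this point the approximations of Sec. III are under control. Both $\Gamma_L/\Gamma_R$ and the dropped term in Eq. (9) are about 2%. On-shell production of $N_2$ is below 1% of $Y_\Psi$. Flavor-changing scattering through $N_2$ has a rate of order $\xi^2T^5/(\pi^3M_1^4)\lesssim0.03H$. The largest correction is of order $Y_\Psi/Y^{\rm eq}_{\nu^c}\simeq25\%$, which a modest change of $h_2$ can absorb.

## VI. Discussion

The element $Z^6$ is matter parity, so the lightest $R$-odd particle is stable. The lightest state with $q_3\neq0$ is also stable. If it is neutral, it is a complex scalar or Dirac fermion made from $\eta,\eta',\chi,\chi'$, and hence a DM candidate. Both conservation laws are exact. We have not computed relic densities, which depend on light masses that do not enter the sum rules.

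The errors in Table II come from the experimental inputs alone. Wave-function renormalization from $y_\tau$ and $h_2$ changes the mass matrices at the level of a few per mille at the benchmark. As in other bottom-up modular models, nonminimal Kähler terms could have larger effects [23]. For example, a Planck-suppressed $L\nu^cH_d^\dagger$ term with unit coefficient would add about $0.2$ meV to $m_\nu$. No such term can generate a Majorana mass.

The charges in Table I were chosen with present data in mind, so the real test lies in future measurements. The model would be excluded by a first-octant $\theta_{23}$, by $\cos\delta_{CP}$ far from $-0.80$, or by neutrinoless double beta decay.

The sign in Eq. (29) depends on the thermal history. Decays from equilibrium with strong washout weight the flavors by $\varepsilon_\alpha/p_\alpha$ and give the opposite sign. We have also assumed no later entropy release. This requires the gravitino and the right-handed sneutrinos to be very light or to decay early.

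## VII. Conclusion

We have given a one-loop Dirac neutrino model in which modular symmetry forbids the tree-level mass, excludes Majorana masses to all orders and stabilizes the dark sector. Its lepton flavor structure has seven real parameters, compared with more than twenty in Ref. [5] and more than a dozen in Ref. [6].

Two sum rules determine the modulus up to CP. They predict the normal hierarchy with $m_1=0$, $\sin^2\theta_{23}=0.530\pm0.002$ and $\cos\delta_{CP}\simeq-0.80$. The modulus is also the only source of CP violation in leptogenesis. In the freeze-in regime, the observed baryon excess selects $\delta_{CP}=217^\circ\pm1^\circ$.
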